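\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}
\def\l{\lambda}\def\g{\gamma}\def\ve{\varepsilon}\def\wt{\widetilde}\def\ol{\overline}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Periodic Dirac operator with electrostatic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac operator on the line with a positive mass and an electrostatic potential. We prove: 1) a generic periodic potential is determined by the spectrum, up to translation and reflection, and so is every trigonometric polynomial whose two highest harmonics are non-zero; 2) every non-constant periodic potential opens infinitely many gaps, and we find the fastest possible decay of their lengths; 3) among all locally integrable potentials, only the constants are reflectionless at high energy; 4) negative energies are essential here, since the set of open gaps at positive energies can be arbitrary. The proofs rest on two-sided estimates for the $A$-function of the operator under complex shifts.
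\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dirac operator}
Fix a mass $m>0$. For a real potential $V\in L^1_{loc}(\R)$ we study the operator
$$
H_V=\begin{pmatrix}-i\frac{d}{dx}+V&m\\ m& i\frac{d}{dx}+V\end{pmatrix}
$$
on $L^2(\R,\C^2)$. It describes a relativistic particle in an electrostatic field. Put
$$
\phi(x)=\int_0^xV(t)\,dt,\qquad \psi=me^{-2i\phi}.
$$
Multiplication by $\diag(e^{i\phi},e^{-i\phi})$ transforms $H_V$ into the Zakharov--Shabat operator
\begin{equation}\label{zs}
\begin{pmatrix}-i\frac{d}{dx}&\ol\psi\\ \psi& i\frac{d}{dx}\end{pmatrix},\qquad |\psi|\equiv m.
\end{equation}
This is a bounded perturbation of the free massless operator, and so it defines $H_V$ as a self-adjoint operator. The equation $H_Vf=\l f$ reads
\begin{equation}\label{eq}
f_1'=i(\l-V)f_1-imf_2,\qquad f_2'=-i(\l-V)f_2+imf_1 .
\end{equation}

Let $V\in L^1(\T)$, $\T=\R/\Z$, and let $v_k=\int_0^1Ve^{-2\pi ikx}dx$. Denote by $\Delta(\l)$ half the trace of the monodromy matrix of \eqref{eq}. We use the following standard facts, see \cite{BES,GrK}. The spectrum is $\sigma(H_V)=\{\l\in\R:|\Delta(\l)|\le1\}$. Its complement in $\R$ consists of the gaps $\g_n=(\alpha_n^-,\alpha_n^+)$, $n\in\Z$, where
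\begin{equation}\label{gaps}
\alpha_{n-1}^+<\alpha_n^-\le\alpha_n^+,\qquad |\alpha_n^\pm-\pi n-v_0|\le m .
\end{equation}
The points $\alpha_n^\pm$ are the periodic and antiperiodic eigenvalues, and they depend continuously on $V$. A gap is called open if it is not empty. For constant $V$ only $\g_0$ is open. Finally,
\begin{equation}\label{Delta}
\Delta(\l)=\cos(\l-v_0)+o(1)\quad\text{as }|\l|\to\infty\text{ in any horizontal strip}.
\end{equation}

All the potentials $V(\pm x+t)$, $t\in\R$, have the same spectrum. The inverse problem is to decide whether there are any others.

\begin{definition*}
A real potential $V\in L^1(\T)$ is rigid if every real $\wt V\in L^1(\T)$ with $\sigma(H_{\wt V})=\sigma(H_V)$ has the form $\wt V(x)=V(\pm x+t)$ for some $t\in\R$ and some sign.
\end{definition*}

For general $V$ the role of the gaps is played by the reflection coefficient. For $\l\in\C_+$ let $f^\pm\in L^2(\R_\pm,\C^2)$ be the Weyl solutions of \eqref{eq}. The Weyl--Titchmarsh functions
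$$
s_+(x,\l)=f_2^+/f_1^+,\qquad s_-(x,\l)=f_1^-/f_2^-
$$
are analytic in $\l\in\C_+$ and satisfy $|s_\pm|<1$. As in the Schr\"odinger case \cite{GNP}, we put
$$
r(\l)=\left|\frac{s_+-\ol{s_-}}{1-s_+s_-}\right|(x,\l+i0)\in[0,1]\quad\text{for a.e. }\l\in\R .
$$
This function does not depend on $x$, see Section \ref{s3}. For short range $V$ and $|\l|>m$ it is the modulus of the usual reflection coefficient. For periodic $V$ it is the characteristic function of the union of the gaps.

\subsection{Schr\"odinger operator}
For the Hill operator $-\frac{d^2}{dx^2}+V$ the answers are classical \cite{MO,MT}. The potentials with a given spectrum form a torus, whose dimension is the number of open gaps. Hence only potentials with at most one open gap are rigid. Moreover, finite gap potentials are dense, and on the line there are many reflectionless potentials. The Hill operator is the non-relativistic limit of $H_V$, but for $H_V$ we find the opposite behavior. There are three reasons for this.

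\noindent i) The operator $H_V$ has two infinite series of gaps, at positive and at negative energies, but only one real functional parameter.

\noindent ii) Non-constant finite gap Hill potentials have poles in the complex plane. The constraint $|\psi|\equiv m$ excludes such poles.

\noindent iii) For a trigonometric polynomial, the two series of gaps measure the maximum and the minimum of $\Im\phi$ on distant horizontal lines. Together, these data typically determine $\phi$.

\subsection{Literature survey}
The inverse problem for the operator \eqref{zs} with an arbitrary periodic complex function $\psi$ is well understood, see \cite{GrK,Ko}. Again there are isospectral tori, and finite gap potentials are dense. This theory does not say how a torus meets the set $\{|\psi|\equiv m\}$. We do not know of an earlier theorem that recovers a non-constant electrostatic potential from the spectrum alone. Isospectral rigidity for Schr\"odinger operators in dimension at least two was studied in \cite{ERT}.

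Schmidt \cite{Sch} proved that all gaps of $H_V$ are open for a Baire generic periodic $V$. This leaves the question whether non-constant finite gap electrostatic potentials exist. The relation between the smoothness of $\psi$ and the decay of the gaps is surveyed in \cite{DM}. Precise asymptotics of the gaps are known for the Mathieu operator \cite{AS}, and for \eqref{zs} when $\psi$ is a sum of two exponentials \cite{AD}.

Transparent Dirac potentials of Lorentz scalar type were constructed in \cite{NT,TNZ}. There is a heuristic argument that electrostatic (Lorentz vector) potentials are unlikely to be transparent; see the account in \cite{DT}. Theorem \ref{T4} proves that none is.

We use the following known tools. The Weyl--Titchmarsh function of a shifted potential satisfies a Riccati equation in the shift, see e.g. \cite{KM}. Its inverse Laplace transform is the $A$-function, introduced by Simon \cite{Si} and developed for Dirac systems in \cite{GS}. The recovery of $\psi$ from a linear integral equation goes back to Krein \cite{Kr}, see \cite{De,FKS}. We prove the versions that we need. The new ingredients are the use of the constraint $|\psi|\equiv m$ in Krein's determinant and the two-sided estimate in Lemma \ref{L5}.

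The plan of the paper is the following.\\
Section \ref{s2} contains the main results.\\
Section \ref{s3} deals with the Weyl--Titchmarsh functions and the $A$-function.\\
In Section \ref{s4} the potential is continued to the complex plane.\\
In Section \ref{s5} the $A$-function and the gaps are estimated by complex shifts.\\
The main theorems are proved in Section \ref{s6}.\\
Section \ref{s7} (Appendix) contains three elementary lemmas.

\section{Main results}\label{s2}

Potentials are real unless stated otherwise. Our main result solves the inverse problem for generic potentials.

\begin{theorem}\label{T1}
The rigid potentials form a dense $G_\delta$ subset of the real space $L^2(\T)$.
\end{theorem}

\begin{remark}
Only the set $\sigma(H_V)$ is used. No Dirichlet eigenvalues or norming constants are needed.
\end{remark}

Theorem \ref{T1} is based on the following explicit family of rigid potentials.

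\begin{theorem}\label{T2}
Let $V$ be a trigonometric polynomial of degree $D\ge1$.

i) If $\wt V\in L^1(\T)$ and $\sigma(H_{\wt V})=\sigma(H_V)$, then $\wt V$ is a trigonometric polynomial of degree $D$ and $|\wt v_D|=|v_D|$.

ii) If $D\le2$ or $v_{D-1}\ne0$, then $V$ is rigid.
\end{theorem}

\begin{remark}
1) In particular, the Mathieu potential $a+b\cos2\pi x$ is rigid.

2) We do not know whether the condition in ii) can be dropped, or whether every potential is rigid.
\end{remark}

Next we describe the decay of the gaps.

\begin{theorem}\label{T3}
Let $V\in L^1(\T)$ and $D\in\N$.

i) If $V$ is a trigonometric polynomial of degree $D$, then
\begin{equation}\label{main}
\log\int_{\R\setminus\sigma(H_V)}e^{2\l y}\,d\l=\max_{x\in\R}2\Im\phi(x+iy)+O(|y|)\quad\text{as }y\to\pm\infty .
\end{equation}

ii) If $V$ is a trigonometric polynomial of degree at most $D$, then
\begin{equation}\label{rate}
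\limsup_{|n|\to\infty}\,|n|\,|\g_n|^{D/|n|}=\frac e\pi|v_D| .
\end{equation}
For every other $V$ this upper limit is infinite.

iii) If $V$ is not constant, then infinitely many gaps are open.
\end{theorem}

\begin{remark}
Thus, among non-constant potentials, the cosine has the fastest decaying gaps.
\end{remark}

Now we drop periodicity.

\begin{theorem}\label{T4}
Let $V\in L^1_{loc}(\R)$, and suppose that
\begin{equation}\label{decay}
\int_\R r(\l)\,e^{c|\l|\log|\l|}\,d\l<\infty
\end{equation}
for some $c>0$. Then $V$ is bounded on $\R$ and extends to an entire function of exponential type at most $2/c$. If \eqref{decay} holds for all $c>0$, in particular if $r(\l)=0$ for large $|\l|$, then $V$ is constant.
\end{theorem}

\begin{remark}
The bound $2/c$ is sharp. A trigonometric polynomial of degree $D$ has type $2\pi D$, and by \eqref{rate} it satisfies \eqref{decay} for all $c<1/(\pi D)$.
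\end{remark}

Finally, we show that positive energies alone do not suffice for these conclusions.

\begin{theorem}\label{T5}
For every set $\mathcal N\subset\N$ there is $V\in L^2(\T)$ such that, for $n\ge1$, the gap $\g_n$ is open if and only if $n\in\mathcal N$.
\end{theorem}

\begin{remark}
If $\mathcal N$ is finite and not empty, then by Theorem \ref{T3} infinitely many gaps with $n<0$ are open. These gaps are not seen in the non-relativistic limit.
\end{remark}

\section{Weyl--Titchmarsh functions}\label{s3}

By \eqref{eq}, the function $s=s_+(\cdot,\l)$ satisfies the Riccati equation (cf. \cite[Section 4]{KM})
\begin{equation}\label{ric}
s'=-2i(\l-V)s+im(1+s^2).
\end{equation}
For real $\l$ the boundary values $s_+$ and $\ol{s_-}$ both satisfy \eqref{ric}, and the flow of \eqref{ric} consists of automorphisms of the unit disc. Hence $r$ does not depend on $x$, and it is unchanged by translations of $V$. We put
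$$
R(y)=\int_\R r(\l)e^{2\l y}\,d\l\in[0,\infty],\qquad y\in\R .
$$
If $f$ solves \eqref{eq} for $(V,\l)$, then $(\ol{f_1},-\ol{f_2})$ solves it for $(-V,-\ol\l)$. Therefore
\begin{equation}\label{sym}
\text{the change $V\to-V$ turns $r(\l)$, $R(y)$, $\g_n$ into $r(-\l)$, $R(-y)$, $-\g_{-n}$.}
\end{equation}

Let $E(x,t)=e^{-2i(\phi(x+t)-\phi(x))}$ and $(A*B)(x,t)=\int_0^tA(x,p)B(x,t-p)\,dp$. For $x\in\R$ and $t\ge0$ define $A=\sum_{k\ge0}A_k$, where
\begin{equation}\label{Ak}
A_0=mE,\qquad A_k(x,t)=-m\sum_{j+l=k-1}\int_0^tE(x,p)\,(A_j*A_l)(x+p,t-p)\,dp .
\end{equation}
Let $c_k$ be the Catalan numbers, so that $c_0=1$, $c_k=\sum_{j+l=k-1}c_jc_l$ and $c_k\le4^k$. By induction,
\begin{equation}\label{cat}
|A_k(x,t)|\le m\,c_k\frac{(mt)^{2k}}{(2k)!},\qquad\text{and hence}\qquad|A(x,t)|\le me^{2mt}.
\end{equation}
We write $\hat b(\l)=\int_0^\infty b(t)e^{2i\l t}dt$.

\begin{lemma}\label{L1}
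i) If $\Im\l>2m$, then $s_+(x,\l)=-i\hat A(x,\l)$.

ii) If $V$ is entire, then $A$ is entire in $(x,t)$, formula \eqref{Ak} holds with integration along segments, and
\begin{equation}\label{pde}
\partial_xA-\partial_tA=2iV(x)A+m\,A*A,\qquad A(x,0)=m .
\end{equation}

iii) If $R(y)<\infty$ for all $y$, then for each real $x$ the function $A(x,\cdot)$ extends to an entire function, and $|A(x,t)|\le R(\Im t)$ for all $t\in\C$.
\end{lemma}

\begin{proof}
Summing \eqref{Ak}, we obtain
\begin{equation}\label{int}
A(x,t)=mE(x,t)-m\int_0^tE(x,p)\,(A*A)(x+p,t-p)\,dp .
\end{equation}

i) Since $s_+$ is bounded, \eqref{ric} gives
$$
s_+(x)=-im\int_0^\infty e^{2i\l p}E(x,p)\big(1+s_+(x+p)^2\big)\,dp .
$$
By \eqref{int}, the function $-i\hat A$ solves the same equation, and $|\hat A|<1$ by \eqref{cat}. The right side is a contraction of the unit ball of $L^\infty(\R)$. So the two solutions coincide.

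ii) Each $A_k$ is entire. If $|V|\le N$ on the segment $[x,x+t]$, then \eqref{cat} holds with $|t|$ in place of $t$ and with the extra factor $e^{2N|t|}$. Thus the series converges locally uniformly. Formula \eqref{pde} follows by differentiating \eqref{int}.

iii) Let $\chi\in C_0^\infty(0,\infty)$ and $X(\l)=\int\chi(t)e^{-2i\l t}dt$. The function $X$ is entire, decays rapidly on horizontal lines, and decays in $\C_-$. The function $\ol{s_-(x,\ol\l)}$ is bounded and analytic in $\C_-$, so $\int_\R\ol{s_-}X\,d\l=0$. Moving the contour to $\Im\l=3m$ and using i), we get $\int_\R s_+X\,d\l=-i\pi\int A\chi\,dt$. Since $|s_+-\ol{s_-}|\le2r\in L^1(\R)$, it follows that
$$
A(x,t)=\frac i\pi\int_\R(s_+-\ol{s_-})(x,\l+i0)\,e^{-2i\l t}\,d\l,\qquad t\ge0 .
$$
The right side is entire in $t$ and is bounded by $R(\Im t)$.
\end{proof}

For periodic $V$ let $L(\l)\ge0$ be the logarithm of the spectral radius of the monodromy matrix. The function $L$ is continuous on $\C$ and harmonic off $\sigma(H_V)$, and its zero set is $\sigma(H_V)$. Also $L(\ol\l)=L(\l)$, and $|\Delta|=\cosh L$ in the gaps. The first equation in \eqref{eq}, applied to $f^+$, gives
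\begin{equation}\label{L}
L(\l)=\Im\l-m\Im\int_0^1s_+(x,\l)\,dx,\qquad\l\in\C_+ .
\end{equation}
In particular $\big|L(\l)-|\Im\l|\big|\le m$ on $\C$. We put $I_V(t)=\int_0^1A(x,t)\,dx$.

\begin{lemma}\label{L2}
Let $V,\wt V\in L^1(\T)$. Then $\sigma(H_V)=\sigma(H_{\wt V})$ if and only if $I_V=I_{\wt V}$. In this case $\int_0^1V^2dx=\int_0^1\wt V^2dx\in[0,\infty]$.
\end{lemma}

\begin{proof}
Suppose that the spectra coincide. Then $L-\wt L$ is bounded and continuous, harmonic off the spectrum and zero on it. Hence $L=\wt L$. By \eqref{L}, the analytic function $\int_0^1(s_+-\wt s_+)\,dx$ is real in $\C_+$. It tends to zero at $i\infty$, so it vanishes, and Lemma \ref{L1} i) gives $I_V=I_{\wt V}$. Conversely, $I_V=I_{\wt V}$ implies $L=\wt L$ by the same formulas, and then the spectra coincide.

By \eqref{Ak} and \eqref{cat}, $A=mE-m^3t^2/2+o(t^2)$ as $t\to0$, uniformly in $x$. Therefore
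$$
m-\Re I_V(t)=2m\int_0^1\sin^2\big(\phi(x+t)-\phi(x)\big)\,dx+\frac{m^3t^2}2+o(t^2).
$$
After division by $t^2$, the integral tends to $\int_0^1V^2dx$. Here Fatou's lemma gives the lower bound and the Cauchy--Schwarz inequality gives the upper bound.
\end{proof}

\section{Analytic continuation of the potential}\label{s4}

Let $a(t)=A(0,t)$. For $x>0$ we define two operators on $L^2(0,x)$ by
$$
(\cA f)(t)=\int_0^ta(t-p)f(p)\,dp,\qquad(\cF f)(t)=\ol{f(x-t)} .
$$
The operator $\cF$ is an antiunitary involution, and $\cF\cA\cF=\cA^*$. The trace class operator $K_x=\cA\cA^*$ has the continuous kernel
$$
k(t,t')=\int_0^{\min(t,t')}a(t-p)\,\ol{a(t'-p)}\,dp,
$$
which does not depend on $x$.

\begin{lemma}\label{L3}
i) For each $x>0$ there is $u\in C[0,x]$ such that $(1-K_x)u=a$ and $u(x)=\psi(x)$.

ii) For small $x>0$ we have $\det(1-K_x)=e^{-m^2x^2/2}$.
\end{lemma}

\begin{proof}
i) We work with the operator \eqref{zs}. The eigenvalue equation is
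$$
g_1'=i\l g_1-i\ol\psi g_2,\qquad g_2'=-i\l g_2+i\psi g_1 .
$$
Let $u(x,t)$ and $w(x,t)$, $0\le t\le x$, be the continuous solution of the Volterra system
$$
u(x,t)=\psi(t)+\int_t^x\psi(p)w(p,t)\,dp,\qquad w(x,t)=\int_0^t\ol{\psi(x-t+p)}\,u(x-t+p,p)\,dp .
$$
Then
\begin{equation}\label{diag}
u(x,x)=\psi(x),\qquad w(x,x)=\int_0^x|\psi|^2dp=m^2x .
\end{equation}
We regard $u=u(x,\cdot)$ and $w=w(x,\cdot)$ as functions on $(0,x)$, extended by zero. Substitution into the integral form of the equation shows that the solution with $g(0)=(1,0)$ is given by
$$
e^{i\l x}g(x,\l)=\big(e^{2i\l x}+\hat w(\l),\ i\hat u(\l)\big).
$$
The solution with $\wt g(0)=(0,1)$ is $\wt g(x,\l)=\big(\ol{g_2(x,\ol\l)},\ol{g_1(x,\ol\l)}\big)$. Hence
$$
e^{i\l x}\wt g(x,\l)=\big(-i\widehat{\cF u}(\l),\ 1+\widehat{\cF w}(\l)\big).
$$
By Lemma \ref{L1} i), the Weyl solution is $F=g-i\hat a\,\wt g$. Since $|F_2|\le|F_1|$, the first equation gives $|F_1(x,\l)|\le e^{(m-\Im\l)x}$. So, for $\l=i\eta$ and $\eta\to+\infty$,
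$$
\hat w-\hat a\,\widehat{\cF u}=O(e^{-2x\eta}),\qquad\hat u-\hat a\,\big(1+\widehat{\cF w}\big)=O(e^{-2x\eta}).
$$
Recall that an exponentially bounded function $b$ with $\hat b(i\eta)=O(e^{-2x\eta})$ vanishes a.e. on $(0,x)$, see \cite[Lemma A.2.1]{Si}. Thus $w=\cA\cF u$ and $u=a+\cA\cF w$ on $[0,x]$. The first identity says that $\cF w=\cA^*u$, and then the second one is $(1-K_x)u=a$.

ii) For small $x$ the operator $1-K_x$ is invertible. By Fredholm's formula, the derivative of $-\log\det(1-K_x)$ in $x$ is the value $\Gamma$ at $(x,x)$ of the kernel of $K_x(1-K_x)^{-1}$. We have $k(x,x)=\|\cF a\|^2$ and $k(\cdot,x)=\cA\cF a$. Therefore
\begin{align*}
\Gamma&=\big\langle\big(1+\cA^*(1-\cA\cA^*)^{-1}\cA\big)\cF a,\cF a\big\rangle=\big\langle(1-\cA^*\cA)^{-1}\cF a,\cF a\big\rangle\\
&=\big\langle(1-\cA\cA^*)^{-1}a,a\big\rangle=\int_0^xu\,\ol a\,dt=(\cA^*u)(0)=\ol{w(x,x)} .
\end{align*}
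By \eqref{diag}, $\Gamma=m^2x$.
\end{proof}

The point of Lemma \ref{L3} is that the determinant does not depend on $V$. Hence its analytic continuation has no zeros.

\begin{proposition}\label{P1}
If $R(y)<\infty$ for all $y\in\R$, then $V$ extends to an entire function which is bounded in every horizontal strip.
\end{proposition}

\begin{proof}
By Lemma \ref{L1} iii), the functions $a$ and $\wt a(t)=\ol{a(\ol t)}$ are entire. For $z\in\C$ define operators on $L^2(0,1)$ by
$$
(\cA_zf)(t)=z\int_0^ta\big(z(t-p)\big)f(p)\,dp,\qquad(\cB_zf)(t)=z\int_t^1\wt a\big(z(p-t)\big)f(p)\,dp .
$$
They are entire in $z$ in the Hilbert--Schmidt norm. For $z>0$ the product $\cA_z\cB_z$ is obtained from $K_z$ by scaling. By Lemma \ref{L3} ii) and the identity theorem,
$$
\det(1-\cA_z\cB_z)=e^{-m^2z^2/2}\ne0,\qquad z\in\C .
$$
Thus, with $a_z(t)=a(zt)$, the function
$$
Q(z)=a(z)+\big(\cA_z\cB_z(1-\cA_z\cB_z)^{-1}a_z\big)(1)
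$$
is entire. By Lemma \ref{L3} i), $Q=\psi$ on $(0,\infty)$. Hence $Q(z)\ol{Q(\ol z)}=m^2$ on $\C$. It follows that $\frac i2Q'/Q$ is entire and equals $V$ a.e. on $(0,\infty)$.

For a trace class operator $K$ we have $\|(1-K)^{-1}\|\le e^{\|K\|_1}/|\det(1-K)|$, see \cite[Chapter V]{GK}. So on each disc $|z|\le Y$ the functions $Q$, $1/Q$ and $Q'/Q$ have bounds which depend only on $m$, $Y$ and the function $R$. Now apply this argument to all translates of $V$. They have the same $R$, and the resulting extensions of $V$ agree on half-lines. Thus they define one entire function, which is bounded in horizontal strips.
\end{proof}

\section{Complex shifts}\label{s5}

In this section $V$ is entire, real on $\R$ and bounded in horizontal strips. We put
$$
W(x,y)=2\Im\phi(x+iy),\qquad M(y)=\sup_{x\in\R}W(x,y),\qquad\|V\|_\infty=\sup_\R|V| .
$$
The function $W$ is harmonic, bounded in horizontal strips and odd in $y$, and $|e^{-2i\phi}|=e^W$. By the three lines theorem $M$ is convex, and $M(0)=0$. The change $V\to-V$ turns $M(y)$ into $M(-y)$. In view of \eqref{sym}, it is enough to consider $y>0$.

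The next lemma shows that the first term $A_0$ controls the size of $A$ at imaginary times.

\begin{lemma}\label{L5}
Let $y>0$.

i) For all $x\in\R$ we have $|A(x,iy)|\le me^{2my+M(y)}$.

ii) There is an absolute constant $C_0$ such that, if $M(y)\ge2y\|V\|_\infty+C_0m^3y^3$, then
$$
\sup_{x\in\R}|A(x,iy)|\ge\frac m2\,e^{M(y)} .
$$
\end{lemma}

\begin{proof}
Fix $x$, and write $W(p)=W(x,p)$ and $M=M(y)$. The function $h(x,p)=pM/y-W(x,p)$ satisfies the assumptions of Lemma \ref{A1}, and $\partial_ph(x,0)=M/y-2V(x)$. Put
$$
\Lambda=\frac{M-2yV(x)}{2y^3}\ge0,\qquad U(p)=\Lambda(y-p)^3,\qquad G(p)=\frac{M-W(p)+U(p)}{y-p}.
$$
We have
$$
G(p)=\frac My+\frac{h(x,p)}{y-p}+\Lambda(y-p)^2 .
$$
So Lemma \ref{A1} shows that $G$ is non-decreasing on $[0,y)$. For $0\le p\le q\le y$, $p<y$, define the weight
$$
\omega(p,q)=(q-p)G(p)+U(q)-U(p).
$$
Note that $\omega(0,y)=M$.

Let $p_0\le p\le q$. Using $W(p)-U(p)=M-(y-p)G(p)$, we get
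\begin{equation}\label{w1}
\begin{aligned}
W(p)-W(p_0)+\omega(p,q)&=(y-p_0)G(p_0)-(y-q)G(p)+U(q)-U(p_0)\\
&\le\omega(p_0,q).
\end{aligned}
\end{equation}
In particular, letting $p\to q$,
\begin{equation}\label{w0}
W(q)-W(p_0)\le\omega(p_0,q).
\end{equation}
If $\xi,\eta\ge0$ and $\xi+\eta=q-p$, then
\begin{equation}\label{w2}
\begin{aligned}
\omega(p,q)-\omega(p,p+\xi)-\omega(p,p+\eta)&=U(q)+U(p)-U(p+\xi)-U(p+\eta)\\
&=6\Lambda\xi\eta\Big(y-p-\frac{\xi+\eta}2\Big)\ge3\Lambda\xi\eta(\xi+\eta).
\end{aligned}
\end{equation}

Now put $b_k(p,q)=m^{-1}e^{-\omega(p,q)}\big|A_k\big(x+ip,i(q-p)\big)\big|$. By \eqref{w0}, $b_0\le1$. We apply \eqref{Ak} on the vertical segment from $x+ip_0$ to $x+iq$. By \eqref{w1} and \eqref{w2},
\begin{equation}\label{bk}
b_k(p_0,q)\le m^2\sum_{j+l=k-1}\ \iint\limits_{\substack{\xi,\eta\ge0\\ \xi+\eta\le q-p_0}}e^{-3\Lambda\xi\eta(\xi+\eta)}\,b_j(p,p+\xi)\,b_l(p,p+\eta)\,d\xi\,d\eta,
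\end{equation}
where $p=q-\xi-\eta$.

i) Replace the exponential in \eqref{bk} by $1$. By induction,
$$
b_k(p_0,q)\le c_k\frac{\big(m(q-p_0)\big)^{2k}}{(2k)!}.
$$
Summing over $k$ at $(p_0,q)=(0,y)$, we obtain i).

ii) We have
$$
\int_0^\infty\!\!\int_0^\infty e^{-3\Lambda\xi\eta(\xi+\eta)}\,d\xi\,d\eta=C_1\Lambda^{-2/3}
$$
with a finite absolute constant $C_1$. So \eqref{bk} also gives $\sup b_k\le c_k(C_1m^2\Lambda^{-2/3})^k$. By assumption $\Lambda\ge C_0m^3/2$ for every $x$. We choose $C_0$ so large that $C_1m^2\Lambda^{-2/3}\le1/12$. Then $\sum_{k\ge1}b_k\le\sum_{k\ge1}3^{-k}=1/2$, and
$$
|A(x,iy)|\ge me^{W(x,y)}-\frac m2\,e^{M}.
$$
It remains to take the supremum over $x$.
\end{proof}

Suppose that $R$ is finite everywhere. Lemma \ref{L1} iii) and Lemma \ref{L5} ii) then give, for all real $y$,
\begin{equation}\label{MR}
M(y)\le\max\Big\{\log\frac{2R(y)}m,\ 2|y|\,\|V\|_\infty+C_0m^3|y|^3\Big\}.
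\end{equation}
Now we prove an estimate in the opposite direction. The idea is to truncate the Laplace integral for $s_+$ on the imaginary axis.

\begin{lemma}\label{L6}
Let $V$ be entire and $1$-periodic. There is $C=C(V,m)$ such that
$$
|\g_n|\le e^{M(y)-2\pi ny+Cy}\qquad\text{for all }n\in\Z,\ y\ge1 .
$$
\end{lemma}

\begin{proof}
Let $\l$ be the midpoint of an open gap $\g_n$. First we show that $|\g_n|\le CL(\l)$. By \eqref{Delta} and Cauchy's estimates, for large $|n|$ we have $(\operatorname{sign}\Delta)\Delta''\le-1/2$ on $\g_n$. Hence
$$
\cosh L(\l)-1=|\Delta(\l)|-1\ge|\g_n|^2/16 .
$$
Since $L(\l)\le m$, this proves the claim for large $|n|$. For the finitely many remaining open gaps it holds because $L(\l)>0$.

Put $\nu=2\l-2m-M(y)/y$. By \eqref{gaps}, it is enough to prove that $|\g_n|\le e^{Cy}e^{-\nu y}$. If $\nu<4m$, this follows from $|\g_n|\le2m$. Let $\nu\ge4m$, and put
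$$
b(x,p)=A(x,ip)e^{-2\l p},\qquad s(x)=\int_0^yb(x,p)\,dp .
$$
By convexity, $M(p)\le pM(y)/y$ for $0\le p\le y$. So Lemma \ref{L5} i) gives $|b(x,p)|\le me^{-\nu p}$. Thus $s$ is $1$-periodic and $|s|\le1/4$. Using \eqref{pde} and integrating by parts, we obtain
$$
s'=-2i(\l-V)s+im(1+s^2)-i\ve,
$$
where
$$
\ve(x)=b(x,y)+m\iint\limits_{\substack{0\le\xi,\eta\le y\\ \xi+\eta>y}}b(x,\xi)\,b(x,\eta)\,d\xi\,d\eta .
$$
Hence $|\ve|\le(m+m^3y^2)e^{-\nu y}$. By Lemma \ref{A2}, $L(\l)\le3(m+m^3y^2)e^{-\nu y}$.
\end{proof}

\section{Proofs of the main theorems}\label{s6}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
We have $\sup_{\l>0}(2\l|y|-c\l\log\l)=ce^{2|y|/c-1}$. So \eqref{decay} implies $\log R(y)\le Ce^{2|y|/c}$. By Proposition \ref{P1}, $V$ is entire and bounded in horizontal strips. By \eqref{MR}, $M(y)\le Ce^{2|y|/c}$ for all real $y$. Since $W$ is odd in $y$, we get $|W(x,y)|\le Ce^{2|y|/c}$. The gradient estimate for harmonic functions in unit discs now gives
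$$
|V(x+iy)|=\tfrac12|\nabla W(x,y)|\le Ce^{2|y|/c}.
$$
This proves the first statement. Bernstein's inequality gives $\|V'\|_\infty\le\frac2c\|V\|_\infty$. If $c$ is arbitrary, then $V'=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
i) The integral in \eqref{main} is $R(y)$. By \eqref{sym} we may assume that $y\to+\infty$. Put
\begin{equation}\label{P}
P(\zeta)=\sum_{k=1}^D\frac{v_{-k}}{\pi k}\,\zeta^k .
\end{equation}
Integrating the Fourier series of $V$, we find
\begin{equation}\label{WP}
W(x,y)=\Re P\big(e^{2\pi y-2\pi ix}\big)+O(y),\qquad M(y)=\frac{|v_D|}{\pi D}\,e^{2\pi Dy}(1+o(1)).
\end{equation}
By \eqref{gaps}, for $y\ge1$,
\begin{equation}\label{Rsum}
R(y)\le e^{Cy}\Big(1+\sum_{n\ge1}|\g_n|e^{2\pi ny}\Big).
\end{equation}
We apply Lemma \ref{L6} at height $y+\delta$, where $\delta=e^{-2\pi Dy}$. Then $M(y+\delta)=M(y)+O(1)$ and $\sum_{n\ge1}e^{-2\pi n\delta}\le1/\delta$. Hence $\log R(y)\le M(y)+O(y)$. In particular, by \eqref{sym} and the convexity of $R$, the function $R$ is finite everywhere. For large $y$, \eqref{MR} and \eqref{WP} give $M(y)\le\log R(y)+O(1)$. This proves \eqref{main}.

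ii) First let $V$ have degree exactly $D$. By \eqref{sym} it is enough to compute the upper limit as $n\to+\infty$. In Lemma \ref{L6} choose $y$ so that $|v_D|e^{2\pi Dy}=\pi n$. Then
$$
\log|\g_n|\le\frac nD\Big(1+o(1)-\log\frac{\pi n}{|v_D|}\Big).
$$
So the upper limit is at most $e|v_D|/\pi$.

Conversely, suppose that $|\g_n|\le(e\theta/\pi n)^{n/D}$ for some $\theta>0$ and all large $n$. Maximizing over $n$, we get for these $n$ and all $y$
$$
|\g_n|e^{2\pi ny}\le\exp\Big(\frac\theta{\pi D}\,e^{2\pi Dy}\Big).
$$
We use this bound at height $y+\delta$, with a fixed $\delta>0$, in \eqref{Rsum}. The result is
$$
\log R(y)\le\frac\theta{\pi D}\,e^{2\pi D(y+\delta)}+O(y).
$$
By \eqref{main} and \eqref{WP}, $|v_D|\le\theta e^{2\pi D\delta}$. Letting $\delta\to0$, we obtain \eqref{rate}.

Now let $V$ have degree $D'\ge1$. Formula \eqref{rate} for $D'$ shows that the upper limit for $D$ is zero if $D'<D$ and infinite if $D'>D$. For constant $V$ it is zero.

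Finally, suppose that the upper limit is finite for some $V\in L^1(\T)$. Then \eqref{decay} holds for small $c$. By Theorem \ref{T4}, $V$ is a periodic entire function of exponential type, that is, a trigonometric polynomial.

iii) If only finitely many gaps are open, then $r$ has compact support, and $V$ is constant by Theorem \ref{T4}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The potentials $V$ and $\wt V$ have the same function $r$. By Theorem \ref{T3}, it satisfies \eqref{decay} for small $c$, and infinitely many gaps are open. By Theorem \ref{T4}, $\wt V$ is a non-constant trigonometric polynomial. Let $P$ and $\wt P$ be the corresponding polynomials \eqref{P}. Since $W$ is odd in $y$, formulas \eqref{main} and \eqref{WP} give, for both signs,
$$
\max_{|\zeta|=\rho}\big(\pm\Re\wt P(\zeta)\big)=\max_{|\zeta|=\rho}\big(\pm\Re P(\zeta)\big)+O(\log\rho)\quad\text{as }\rho\to\infty .
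$$
Lemma \ref{A3} now yields i).

Under the assumptions of ii), the same lemma shows that $\wt P$ is obtained from $P$ by a rotation of $\zeta$ and, possibly, conjugation of the coefficients. These operations correspond to translation and reflection of $V$. Thus $\wt V(x)=V(\pm x+t)+\beta$ for some constant $\beta$, and $\sigma(H_V)+\beta=\sigma(H_V)$. The set $\R\setminus\sigma(H_V)$ has finite positive measure, so $\beta=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $d(V,\wt V)=\max_{[0,1]}|\phi-\wt\phi|$, where $\phi$ and $\wt\phi$ are the primitives. If $V_j\to V$ weakly in $L^2(\T)$, then $d(V_j,V)\to0$. In this case \eqref{Ak} and \eqref{cat} show that $I_{V_j}\to I_V$ pointwise.

For $V\in L^2(\T)$ put
$$
\delta(V)=\sup\Big\{\min_{t,\pm}d\big(\wt V,V(\pm\cdot+t)\big):\ \wt V\in L^1(\T),\ \sigma(H_{\wt V})=\sigma(H_V)\Big\}.
$$
Then $V$ is rigid if and only if $\delta(V)=0$. We claim that $\delta(V_j)\to0$ whenever $V_j\to V$ in $L^2(\T)$ and $V$ is rigid.

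Let $\wt V_j$ have the same spectrum as $V_j$. By Lemma \ref{L2}, $\|\wt V_j\|_{L^2}=\|V_j\|_{L^2}$. So every subsequence of $(\wt V_j)$ has a further subsequence which converges weakly to some $\wt V$. Along it,
$$
I_{\wt V}=\lim I_{\wt V_j}=\lim I_{V_j}=I_V .
$$
By Lemma \ref{L2} and the rigidity of $V$, we have $\wt V=V(\pm\cdot+t)$. Then $d\big(\wt V_j,V_j(\pm\cdot+t)\big)\to0$ along this subsequence, which proves the claim.

Thus the set of rigid potentials is the intersection over $l\in\N$ of the interiors of the sets $\{\delta<1/l\}$. It is dense by Theorem \ref{T2}, since trigonometric polynomials with $v_Dv_{D-1}\ne0$ are dense in $L^2(\T)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
We allow complex $V\in L^2(\T)$ with $v_0=0$ and with small norm $\|V\|$. For $n\ge1$ and $|k-\pi n|\le1$ put $\l=\sqrt{k^2+m^2}$ and $s_0=m/(\l+k)$. The periodic substitution
$$
f=\begin{pmatrix}1&s_0\\ s_0&1\end{pmatrix}\diag\big(e^{-i\l\phi/k},e^{i\l\phi/k}\big)\,g
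$$
transforms \eqref{eq} into
$$
g'=\begin{pmatrix}ik&0\\0&-ik\end{pmatrix}g+\frac{imV}k\begin{pmatrix}0&-e^{2i\l\phi/k}\\ e^{-2i\l\phi/k}&0\end{pmatrix}g .
$$
Let $T(k)$ be the monodromy matrix of this system. Successive approximations give, uniformly in $n$,
\begin{gather*}
T_{11}-T_{22}=2i\sin k+O\big(\|V\|^2/n^2\big),\\
T_{21}=\frac{im}k\,e^{-ik}\int_0^1Ve^{2ikx-2i\l\phi/k}\,dx+O\big(\|V\|^3/n^3\big).
\end{gather*}
By Rouch\'e's theorem, $T_{11}-T_{22}$ has exactly one zero $k_n$ in the disc. It is analytic in $V$, and $k_n=\pi n+O(\|V\|^2/n^2)$. Since $\l/k=1+O(n^{-2})$, we obtain
$$
z_n(V):=\frac{k_ne^{ik_n}}{im}\,T_{21}(k_n)=\int_0^1Ve^{2\pi inx-2i\phi}\,dx+O\big(\|V\|^2/n^2\big).
$$
By Bessel's inequality, the map $z=(z_n)_{n\ge1}$ into $\ell^2(\N)$ is bounded near $0$. Its coordinates are analytic, so it is analytic. Its differential at $0$ is $V\mapsto(v_{-n})_{n\ge1}$. On real potentials with zero mean this is a real linear isomorphism onto $\ell^2(\N)$. By the inverse function theorem, there is a small real $V$ such that $z_n(V)\ne0$ exactly for $n\in\mathcal N$.

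For real $V$ we have $T_{22}(k)=\ol{T_{11}(\ol k)}$ and $T_{12}(k)=\ol{T_{21}(\ol k)}$. So $k_n$ is real. At $\l_n=\sqrt{k_n^2+m^2}$ the identity $\det T=1$ gives $\Delta^2-1=|T_{21}|^2$. Thus $\l_n\in[\alpha_j^-,\alpha_j^+]$ for some $j$, and $j=n$ by continuity along the path $tV$, $0\le t\le1$. If $z_n\ne0$, then $|\Delta(\l_n)|>1$, so $\g_n$ is open. If $z_n=0$, then $T(k_n)=\pm I$. In this case $\l_n$ is a double eigenvalue, and $\g_n$ is empty.
\end{proof}

\section{Appendix}\label{s7}

\begin{lemma}\label{A1}
Let $h(x,p)$ be bounded and harmonic in the strip $0<p<y$ and continuous in its closure. Suppose that $h(\cdot,0)=0$ and $h(\cdot,y)\ge0$. Then
$$
\frac\partial{\partial p}\,\frac{h(x,p)}{y-p}\ge\frac{y-p}{y^2}\,\partial_ph(x,0)\ge0,\qquad0\le p<y .
$$
\end{lemma}

\begin{proof}
Put $\theta=\pi p/y$, $j(\theta)=\frac{\sin\theta}{\pi-\theta}$ and $d\mu(\xi)=\frac1{2y}h(x+\xi,y)\,d\xi\ge0$. The Poisson formula for the strip gives
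$$
\frac{h(x,p)}{y-p}=\frac\pi y\int_\R\frac{j(\theta)\,d\mu(\xi)}{\cosh(\pi\xi/y)+\cos\theta},\qquad\partial_ph(x,0)=\frac\pi y\int_\R\frac{d\mu(\xi)}{\cosh(\pi\xi/y)+1}.
$$
By the concavity of the sine on $[0,\pi]$,
$$
j'(\theta)=\int_0^1t\sin\big((\pi-\theta)t\big)\,dt\ge\frac{\pi-\theta}\pi\int_0^1t\sin\pi t\,dt=\frac{\pi-\theta}{\pi^2}.
$$
The denominator decreases in $\theta$. So the $\theta$-derivative of the first integrand is at least
$$
\frac{\pi-\theta}{\pi^2\big(\cosh(\pi\xi/y)+1\big)} .
$$
Integration in $\xi$ proves the lemma.
\end{proof}

\begin{lemma}\label{A2}
Let $V$ be $1$-periodic and let $\l\in\R$. Let $s$ be a $1$-periodic absolutely continuous function such that $|s|\le1/4$ and
$$
s'=-2i(\l-V)s+im(1+s^2)-i\ve .
$$
Then $L(\l)\le3\sup|\ve|$.
\end{lemma}

\begin{proof}
Put $S=\left(\begin{smallmatrix}1&\ol s\\ s&1\end{smallmatrix}\right)$ and $\kappa=i(\l-V)-ims$. The substitution $f=Sg$ transforms \eqref{eq} into
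$$
g'=\big(\diag(\kappa,\ol\kappa)+Z\big)g,\qquad Z=S^{-1}\begin{pmatrix}0&-i\ol\ve\\ i\ve&0\end{pmatrix},\qquad\|Z\|\le\tfrac43|\ve| .
$$
The new monodromy matrix is similar to the old one, so its determinant is $1$. Hence $\big|\int_0^1\Re\kappa\,dx\big|\le\sup\|Z\|$. Since $(\log|g|)'\le\Re\kappa+\|Z\|$, the logarithm of the norm of this matrix is at most $2\sup\|Z\|$.
\end{proof}

For a polynomial $P$ we put $B_\pm(\rho)=\max_{|\zeta|=\rho}(\pm\Re P(\zeta))$. These functions are unchanged by the transformations $P\mapsto P(e^{it}\zeta)$ and $P\mapsto\ol{P(e^{it}\ol\zeta)}$, which we call symmetries.

\begin{lemma}\label{A3}
Let $P=\sum_{k=1}^Dp_k\zeta^k$, where $p_D\ne0$. Let $\wt P$ be a polynomial such that $\wt P(0)=0$ and $\wt B_\pm(\rho)-B_\pm(\rho)=o(\rho)$ as $\rho\to\infty$. Then $\deg\wt P=D$ and $|\wt p_D|=|p_D|$. If $D\le2$ or $p_{D-1}\ne0$, then $\wt P$ is obtained from $P$ by a symmetry.
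\end{lemma}

\begin{proof}
We have $B_\pm=|p_D|\rho^D(1+o(1))$. This gives the first statement and settles the case $D=1$. Let $D\ge2$. Applying symmetries, we may assume that $p_D=\wt p_D>0$, and that $p_{D-1}$ and $\wt p_{D-1}$ lie in the closed sector $0\le\arg\le\pi/D$. For $j\in\Z/2D\Z$ put
$$
B_j(\rho)=\max\Big\{(-1)^j\Re P(\rho e^{i\theta}):\ \Big|\theta-\frac{\pi j}D\Big|\le\frac\pi{2D}\Big\}.
$$
For large $\rho$, $B_+$ is the maximum of $B_j$ over even $j$, and $B_-$ is the maximum over odd $j$. The maximizing angles for $B_j$ tend to $\pi j/D$.

Suppose that $1\le k<D$ and $\wt P-P=d\,\zeta^k+O(\zeta^{k-1})$ at infinity. Evaluating each polynomial at a maximizing angle of the other, we get
\begin{equation}\label{env}
\wt B_j-B_j=(-1)^j\Re\big(d\,e^{i\pi jk/D}\big)\rho^k+o(\rho^k).
\end{equation}
In the same way, comparison of $P$ with $p_D\zeta^D$ gives
\begin{equation}\label{sec}
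B_j=p_D\rho^D+\Re\big(p_{D-1}e^{-i\pi j/D}\big)\rho^{D-1}+o(\rho^{D-1}).
\end{equation}
By our normalization, the second coefficient in \eqref{sec} is largest at $j=0$ among even $j$, and at $j=1$ among odd $j$. So $B_\pm$ determine $\Re p_{D-1}$ and $\Re(p_{D-1}e^{-i\pi/D})$. Hence $\wt p_{D-1}=p_{D-1}$, which settles the case $D=2$.

Let $D\ge3$ and $p_{D-1}\ne0$. By \eqref{sec}, for large $\rho$ there are three cases.

1) If $0<\arg p_{D-1}<\pi/D$, then $B_+=B_0$ and $B_-=B_1$.

2) If $\arg p_{D-1}=0$, then $B_+=B_0$ and $B_-=\max(B_1,B_{-1})$. The symmetry $P\mapsto\ol{P(\ol\zeta)}$ preserves $p_D$, $p_{D-1}$ and $B_0$, and it interchanges $B_1$ and $B_{-1}$.

3) If $\arg p_{D-1}=\pi/D$, then $B_-=B_1$ and $B_+=\max(B_0,B_2)$. The symmetry $P\mapsto\ol{P(e^{2\pi i/D}\ol\zeta)}$ preserves $p_D$, $p_{D-1}$ and $B_1$, and it interchanges $B_0$ and $B_2$.

Apply these symmetries to $P$ and to $\wt P$ if necessary. Then, along some sequence $\rho\to\infty$, the identities $B_+=B_0$ and $B_-=B_1$ hold for both polynomials. Suppose that $\wt P\ne P$, and let $d\,\zeta^k$ be the leading term of $\wt P-P$. Then $1\le k<D$, and \eqref{env} gives $\Re d=\Re(d\,e^{i\pi k/D})=0$. Since $e^{i\pi k/D}$ is not real, $d=0$, which is a contradiction.
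\end{proof}

\end{document}
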